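\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Ab}{\mathbb A}
\newcommand{\HH}{\mathcal H}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Xx}{\mathfrak X}
\newcommand{\omb}{\boldsymbol\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\vec s}
\newcommand{\vsn}[1]{\vec s^{\,(#1)}}
\newcommand{\tor}[1]{\|#1\|_{\R^m/\Z^m}}

\begin{document}

\title[A short proof of the H\"older property]{A Short Proof of the H\"older Property for the Spectrum of Translation Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

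\begin{abstract}
Bufetov and Solomyak proved that spectral measures of Lipschitz functions are H\"older for almost every translation flow in the stratum $\HH(2)$. We give a short proof of their theorem, valid in every stratum of genus at least two. We average an approximate eigenfunction over the floors of the Rauzy--Veech towers. The largest average is monotone in the level, and the invariance of length under the first return map makes it contract. An Erd\H{o}s--Kahane count shows that contraction occurs at a positive proportion of levels. No symbolic coding, twisted cocycle or large deviation estimate is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectrum of translation flows}
An abelian differential $\omb$ on a compact surface $M$ determines a flat metric and a unit speed vertical flow $h_t$, which preserves area. Write $e(t)=e^{2\pi i t}$. The spectral measure $\sigma_f$ of $f\in L^2(M)$ is given by
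$$
\langle f\circ h_t,f\rangle=\int_\R e(\xi t)\,d\sigma_f(\xi),\qquad t\in\R .
$$
In genus $g\ge2$, almost every such flow is weakly mixing, by a theorem of Avila and Forni \cite{AF}. Thus $\sigma_f$ has no atoms away from the origin.

Answering a question of Sinai, Bufetov and Solomyak \cite{BS18} obtained a H\"older bound for $\sigma_f$ in the stratum $\HH(2)$. Forni \cite{Forni22} extended it to all strata of genus $g\ge2$ using Hodge theory for twisted cohomology. Bufetov and Solomyak \cite{BS21} then combined an idea of Forni with their symbolic method, which simplified their original proof and also covered all these strata. Interval exchanges were treated by Avila, Forni and Safaee \cite{AFS}.

\subsection{Formulation of the main result}
Let $\|f\|_L$ be the sum of $\sup|f|$ and the Lipschitz constant of $f$ in the flat metric. We give a new proof of the following statement. The case $\HH=\HH(2)$ is the main theorem of \cite{BS18}.

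\begin{theorem}\label{th-main}
Let $\HH$ be a stratum of abelian differentials of genus $g\ge 2$. There is $\gamma>0$ such that Masur--Veech almost every $(M,\omb)\in\HH$ has the following property. For every $B>1$ there are $C=C(\omb)$ and $r_0=r_0(\omb,B)>0$ such that
$$
\sigma_f([x-r,x+r])\le C\,\|f\|_L^2\; r^\gamma
$$
for all Lipschitz functions $f$ on $M$, all $x\in[B^{-1},B]$ and all $r\in(0,r_0)$.
\end{theorem}

In \cite{BS18} the bound is printed with $\|f\|_L$ in place of $\|f\|_L^2$. Since $\sigma_f$ is quadratic in $f$, it has to be read with the square, or equivalently for $\|f\|_L\le1$.

The paper is organized as follows. Section 2 recalls the four classical facts that we quote, all of which are also inputs to \cite{BS18}. Section 3 contains the contraction estimate. In Section 4 we state the result for special flows and reduce it to a Diophantine proposition, which is proved in Section 5. Section 6 returns to surfaces.

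\subsection{General remarks}
The overall plan comes from \cite{BS18,Forni22,BS21}. One proves a quantitative form of Veech's criterion \cite{Veech84}, and then verifies its hypothesis for almost every vector of heights.

The main change is in the first step. The earlier proofs estimate twisted integrals along long orbits. In \cite{BS18,BS21} this takes a coding by Markov compacta, matrix Riesz products, a combinatorial construction of good return words, a prefix--suffix decomposition and an approximation by cylindrical functions. In \cite{Forni22} it takes a variational formula for the twisted Hodge norm. We integrate in the transverse direction instead. Suppose that $u$ is an eigenfunction of frequency $x$, and that the first return map $T$ to a horizontal interval $I$ has return times $s_a$ on its subintervals $I_a$. Since $T$ preserves length,
\begin{equation}\label{eq-idea}
\int_I u=\frac12\int_I(u+u\circ T)=\sum_a\frac{1+e(xs_a)}2\int_{I_a}u .
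\end{equation}
There is cancellation as soon as one of the numbers $xs_a$ is far from $\Z$. We iterate this identity for approximate eigenfunctions. Averaging an exact eigenfunction over the floors of towers is a classical device, see \cite{Veech84,BDM}. We have not seen \eqref{eq-idea} used for spectral estimates.

The statement needed in the second step, Proposition~\ref{prop-EK}, is essentially known \cite{Forni22,BS21}. It descends from the argument of Erd\H{o}s \cite{Erdos} and Kahane \cite{Kahane} and from the linear elimination in \cite{AF}, and its vector form is due to Forni. We prove it in full. The integer ``digits'' that we use appear for substitutions in \cite{BMS,MS}. Counting them with a weight allows us to replace the large deviation estimate for the Teichm\"uller flow used in \cite{BS18,BS21} by Birkhoff's theorem.

The papers cited above also give pointwise bounds on twisted integrals and dimension bounds for exceptional sets. These are not part of Theorem~\ref{th-main}, and we do not reprove them.

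\section{Preliminaries}

For vectors in $\R^m$, the symbol $\|\cdot\|$ denotes the maximum norm, $\tor{\cdot}$ the corresponding distance to $\Z^m$, and $\|\cdot\|_2$ the Euclidean norm. Matrices carry the operator norm associated with $\|\cdot\|$. The length of a segment $J$ is $|J|$.

\subsection{Special flows and induction}
We refer to \cite{Viana} and \cite[Section 4]{AF} for background. Fix a Rauzy class of genus $g\ge2$ on $m$ letters. Let $\Delta$ be the space of interval exchanges $T$ of $I=[0,1)$ with permutation in this class, equipped with Lebesgue measure. The exchanged intervals $I_1,\dots,I_m$ are closed on the left and open on the right. For a positive vector $\vs\in\R^m$, let $h_t$ be the special flow over $T$ on
$$
\Xx=\bigsqcup_{a=1}^m I_a\times[0,s_a).
$$
It is defined at every point and preserves area. We identify $I$ with $I\times\{0\}$.

For almost every $T$, the Rauzy--Veech--Zorich induction produces intervals $I=I^{(0)}\supset I^{(1)}\supset\cdots$ with left endpoint $0$ and lengths tending to $0$. The first return map $T_n$ of $T$ to $I^{(n)}$ is an exchange of $m$ intervals $I^{(n)}_a$. Rescaled to unit length, it equals $\Gc^nT$, where $\Gc:\Delta\to\Delta$ is the Zorich map. The return time of the flow to $I^{(n)}$ takes a constant value $s^{(n)}_a$ on $I^{(n)}_a$, and
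$$
\vsn{n}=\Ab_n\vs,\qquad \Ab_n=A_{n-1}\cdots A_0,\qquad A_n=A(\Gc^nT).
$$
Here $A(T)$ is an invertible matrix with non-negative integer entries, which does not depend on $\vs$.

A \emph{floor of level $n$} is a horizontal segment $h_t(I^{(n)}_a)$ with $0\le t<s^{(n)}_a$. It is a translate of $I^{(n)}_a$. The floors of level $n$ partition $\Xx$, and each of them is a finite union of floors of level $n+1$.

\subsection{The results we quote}
The permutation of $T$ determines a subspace $H=H_T\subset\R^m$ of dimension $2g$, and $A(T)H_T=H_{\Gc T}$. For $\HH(2)$ one has $m=4$ and $H=\R^4$.

\medskip
\noindent{\bf (F1)} (Keane \cite{Keane}) For almost every $T\in\Delta$, every forward orbit is dense in $I$.

\smallskip
\noindent{\bf (F2)} (Zorich \cite{Zorich}) The map $\Gc$ has an ergodic invariant probability measure $\mu$ equivalent to Lebesgue measure, and $\int\log\|A\|\,d\mu<\infty$.

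\smallskip
\noindent{\bf (F3)} (Forni \cite{Forni02}) The second Lyapunov exponent $\theta_2$ of the cocycle $\Ab_n$ restricted to $H$ is positive.

\smallskip
\noindent{\bf (F4)} (Veech \cite{Veech82}) To each connected component of a stratum of genus $g$ there corresponds a Rauzy class of genus $g$ with the following property. Up to scaling, almost every surface in the component is glued by translations from the rectangles of $\Xx$, for some $T\in\Delta$ and some positive $\vs\in H_T$, and its vertical flow is the special flow. The pairs $(T,\vs)$ in a set of full Lebesgue measure account for a set of surfaces of full Masur--Veech measure.

\medskip
Fix $\theta\in(0,\theta_2)$. The second singular value of $\Ab_N|_H$ is almost surely $e^{(\theta_2+o(1))N}$. So for almost every $T$ and all large $N$ there is a two-dimensional subspace $V_N\subset H$ with
\begin{equation}\label{eq-plane}
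\|\Ab_Nv\|_2\ge e^{\theta N}\|v\|_2\qquad\text{for all } v\in V_N .
\end{equation}
This is the only use of (F3).

\subsection{Good levels}
\begin{defi}
Given $L\in\N$ and $c\in(0,\frac12]$, we call a level $n\ge L$ \emph{good} for $T$ if
\begin{itemize}
\item[(G1)] $|I^{(n)}_a|\ge c\,|I^{(n-L)}|$ for all $a$;
\item[(G2)] for any roof $\vs$, every floor of level $n-L$ contains a segment $h_\tau(I^{(n)})$ with $0\le\tau<\min_a s^{(n)}_a$.
\end{itemize}
\end{defi}

By (G2), the interval $I^{(n)}$ is no longer than any of the $m\ge2$ intervals $I_a^{(n-L)}$. Hence
\begin{equation}\label{eq-half}
|I^{(n)}|\le\tfrac12|I^{(n-L)}|\qquad\text{if $n$ is good.}
\end{equation}

\begin{lemma}\label{lem-good}
For every $\eps>0$ there are $L$ and $c$ such that, for almost every $T$, the good levels have lower density greater than $1-\eps$.
\end{lemma}

\begin{proof}
Let $\Delta_L$ be the set of $T$ with the following property: for some $p$, the sets $I^{(L)},TI^{(L)},\dots,T^pI^{(L)}$ are disjoint, each of them lies in a single $I_a$, and each $I_a$ contains at least one of them. The sets $\Delta_L$ increase with $L$, and their union has full measure. Indeed, by (F1) there is $p$ such that the points $0,T0,\dots,T^p0$ are distinct and visit every $I_a$. Since the $I_a$ are open on the right, the property holds once $I^{(L)}$ is short enough. We may therefore choose $L$, and then $c$, so that
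$$
G=\bigl\{T\in\Delta_L:\ \min_a|I^{(L)}_a|\ge c\bigr\}\qquad\text{satisfies}\qquad\mu(G)>1-\eps .
$$

If $T\in G$, then the level $L$ is good. Condition (G1) is clear. For (G2), given $a$, take $i\le p$ with $T^iI^{(L)}\subset I_a$. All points of $I^{(L)}$ flow to $T^iI^{(L)}$ in the same time $t'$, and none of them returns to $I^{(L)}$ before time $t'+s_a$. So for $0\le t<s_a$ the floor $h_t(I_a)$ contains $h_{t'+t}(I^{(L)})$, and $t'+t<\min_b s_b^{(L)}$.

The same argument, applied to $T_{n-L}$ with the roof $\vsn{n-L}$, shows that $n$ is good whenever $\Gc^{n-L}T\in G$. Birkhoff's theorem completes the proof.
\end{proof}

\section{Estimating averages of approximate eigenfunctions}

\subsection{Spectral measures and approximate eigenfunctions}
Let $x\in\R$ and $r>0$. We call a Borel function $u:\Xx\to\C$ an \emph{$(x,r)$-eigenfunction} if, at every point of $\Xx$,
\begin{equation}\label{eq-eigen}
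|u|\le1\qquad\text{and}\qquad|u\circ h_t-e(xt)\,u|\le2rt\quad\text{for all }t\ge0 .
\end{equation}
The standard resolvent construction provides such functions.

\begin{lemma}\label{lem-res}
For every Borel function $f$ with $|f|\le1$ there is an $(x,r)$-eigenfunction $u$ such that $\sigma_f([x-r,x+r])\le41\,|\langle u,f\rangle|$.
\end{lemma}

\begin{proof}
Put $u=\int_0^\infty re^{-r\tau}e(-x\tau)\,f\circ h_\tau\,d\tau$, so that $|u|\le1$. The function $e(-xt)\,u\circ h_t$ is given by the same integral with the probability density $re^{-r\tau}\mathbf 1_{\tau\ge0}$ shifted by $t$. The two densities are at $L^1$ distance $2(1-e^{-rt})\le2rt$, which gives \eqref{eq-eigen}. Finally,
$$
\operatorname{Re}\langle u,f\rangle=\int_\R\frac{r^2}{r^2+4\pi^2(\xi-x)^2}\,d\sigma_f(\xi)\ge\frac{\sigma_f([x-r,x+r])}{1+4\pi^2}. \qedhere
$$
\end{proof}

\subsection{Contraction of averages}
For an $(x,r)$-eigenfunction $u$ set
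$$
D_n=\sup\Bigl\{\frac1{|F|}\Bigl|\int_Fu\Bigr|:\ F\text{ is a floor of level }n\Bigr\},
$$
where integrals over horizontal segments are taken with respect to length. Every floor is a finite union of floors of the next level, so
\begin{equation}\label{eq-mono}
D_0\le D_1\le D_2\le\dots\le1 .
\end{equation}

\begin{prop}\label{prop-contr}
Let $\rho\in(0,\frac12]$ and $\kappa=c\,(1-\cos\pi\rho)$. If $n$ is good and $\tor{x\vsn{n}}\ge\rho$, then
$$
D_{n-L}\le(1-\kappa)D_n+3r\|\vsn{n}\| .
$$
\end{prop}

\begin{proof}
Let $F$ be a floor of level $n-L$, and write $S=\|\vsn{n}\|$. The map $T_n$ preserves length on $I^{(n)}$ and equals $h_{s_a^{(n)}}$ on $I^{(n)}_a$. Hence, by \eqref{eq-eigen},
$$
\Bigl|\int_{I^{(n)}}u\Bigr|=\frac12\Bigl|\int_{I^{(n)}}(u+u\circ T_n)\Bigr|
\le\sum_a\bigl|\cos(\pi xs^{(n)}_a)\bigr|\,|I^{(n)}_a|\,D_n+rS\,|I^{(n)}| .
$$
At least one of the cosines has modulus at most $\cos\pi\rho$, and $|I_a^{(n)}|\ge c|F|$ for all $a$ by (G1). Therefore
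$$
\Bigl|\int_{I^{(n)}}u\Bigr|\le\bigl(|I^{(n)}|-\kappa|F|\bigr)D_n+rS\,|I^{(n)}| .
$$
Let $J=h_\tau(I^{(n)})\subset F$ be the segment given by (G2). Since $\tau\le S$, another application of \eqref{eq-eigen} gives
$$
\Bigl|\int_Ju\Bigr|\le\bigl(|J|-\kappa|F|\bigr)D_n+3rS\,|J| .
$$
Both $F$ and $J$ are finite unions of floors of level $n$, hence so is $F\setminus J$. Thus $|\int_{F\setminus J}u|\le(|F|-|J|)D_n$. Add the last two inequalities and divide by $|F|$.
\end{proof}

\section{Special flows: statement of the theorem and reduction}

For a bounded Borel function $f$ on $\Xx$, let $\|f\|_L$ be the sum of $\sup|f|$ and the supremum of the Lipschitz constants of $f$ on the floors of level $0$.

\begin{theorem}\label{th-special}
There is $\gamma>0$, depending only on the Rauzy class, such that the following holds for almost every pair $(T,\vs)$ with $T\in\Delta$ and $\vs\in H_T$ positive. For every $B>1$ there are $C=C(T,\vs)$ and $r_0=r_0(T,\vs,B)>0$ such that
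$$
\sigma_f([x-r,x+r])\le C\,\|f\|_L^2\;r^\gamma\qquad\text{for all } f,\ \ x\in[B^{-1},B],\ \ 0<r<r_0 .
$$
\end{theorem}

The only ingredient still missing is a Diophantine one.

\begin{prop}\label{prop-EK}
There is $\rho\in(0,\frac12]$ such that for almost every pair $(T,\vs)$ with $\vs\in H_T$, and every $B>1$, there is $N_0$ with
\begin{equation}\label{eq-EK}
\#\bigl\{0\le n<N:\ \tor{x\Ab_n\vs}\ge\rho\bigr\}\ge\rho N\qquad\text{for all }N\ge N_0,\ x\in[B^{-1},B].
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th-special} assuming Proposition~\ref{prop-EK}]
Take $\rho$ from Proposition~\ref{prop-EK}, then $L$ and $c$ from Lemma~\ref{lem-good} with $\eps=\rho/2$, and $\kappa\le\frac12$ from Proposition~\ref{prop-contr}. Fix $\Lambda>\int\log\|A\|\,d\mu$. These constants depend only on the Rauzy class. Fix a typical pair $(T,\vs)$ and $B>1$, and put
$$
N=\Bigl\lfloor\frac{\log(1/r)}{2\Lambda}\Bigr\rfloor,\qquad q=\Bigl\lfloor\frac{\rho N}{4L}\Bigr\rfloor .
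$$
Let $r$ be small in terms of $T,\vs,B$. Then \eqref{eq-EK} holds, at most $\rho N/2$ levels $n<N$ fail to be good, and by Birkhoff's theorem
$$
\|\vsn{n}\|\le\|\vs\,\|\prod_{i<N}\|A_i\|\le e^{\Lambda N}\le r^{-1/2}\qquad\text{for all }n\le N .
$$

Let $x\in[B^{-1},B]$. We may assume that $\|f\|_L=1$. Let $u$ be given by Lemma~\ref{lem-res}. At least $\rho N/2$ levels $n<N$ satisfy the hypotheses of Proposition~\ref{prop-contr}. Keeping every $L$-th one, we obtain such levels $n_1<\dots<n_{2q}$ with $n_{i-1}\le n_i-L$, where $n_0=0$. By \eqref{eq-half}, \eqref{eq-mono} and Proposition~\ref{prop-contr},
$$
|I^{(n_i)}|\le\tfrac12|I^{(n_{i-1})}|,\qquad D_{n_{i-1}}\le(1-\kappa)D_{n_i}+3\sqrt r,\qquad 1\le i\le2q .
$$
Use the first inequality for $i\le q$ and the second for $i>q$. At the middle level $n=n_q$ this gives
$$
|I^{(n)}|\le2^{-q},\qquad D_n\le(1-\kappa)^q+3\sqrt r/\kappa .
$$

On a floor $F$ of level $n$, the function $f$ is within $2^{-q}$ of a constant of modulus at most $1$. Hence $|\int_Fu\bar f\,|\le(D_n+2^{-q})|F|$. Integrating over the floors and using Lemma~\ref{lem-res}, we obtain
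$$
\sigma_f([x-r,x+r])\le41\operatorname{area}(\Xx)\,\bigl(2e^{-\kappa q}+3\sqrt r/\kappa\bigr).
$$
Since $q\ge\frac{\rho}{8L\Lambda}\log(1/r)-2$, the theorem follows with
$$
\gamma=\min\Bigl\{\frac12,\ \frac{\kappa\rho}{8L\Lambda}\Bigr\}. \qedhere
$$
\end{proof}

\section{The Erd\H{o}s--Kahane count}

\begin{proof}[Proof of Proposition~\ref{prop-EK}]
It is enough to consider integers $B$. The failure of the inequality in \eqref{eq-EK} is an open condition on $x$, so only rational $x$ matter, and the set of pairs $(T,\vs)$ in question is Borel. By Fubini's theorem we may fix a typical $T$ and prove the claim for almost every $\vs\in H$.

Given $x$ and $\vs$, write
$$
x\Ab_n\vs=k_n+\eps_n,\qquad k_n\in\Z^m,\qquad\|\eps_n\|=\tor{x\Ab_n\vs}\le\tfrac12,
$$
and define the \emph{digits}
$$
j_n=k_{n+1}-A_nk_n=A_n\eps_n-\eps_{n+1}\in\Z^m .
$$
Since $A_nk_n$ is an integer vector, $\|\eps_{n+1}\|\le\|A_n\eps_n\|$. Therefore
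\begin{equation}\label{eq-digit}
\|j_n\|\le2\|A_n\|\,\|\eps_n\|\le\|A_n\| .
\end{equation}

\smallskip
\emph{Step 1: few sequences have small digits.}
The sum $\sum_{j\in\Z^m}(1+\|j\|)^{-p}$ tends to $1$ as $p\to\infty$. Choose $p>0$ for which it is at most $e^{\theta/4}$, and put $\delta=\theta/(4p)$. The number of sequences $(j_0,\dots,j_{N-1})$ of integer vectors satisfying
\begin{equation}\label{eq-small}
\sum_{n<N}\log(1+\|j_n\|)\le\delta N
\end{equation}
is at most
$$
e^{p\delta N}\sum_{j_0,\dots,j_{N-1}\in\Z^m}\ \prod_{n<N}(1+\|j_n\|)^{-p}\le e^{\theta N/2}.
$$

\smallskip
\emph{Step 2: almost every $\vs$ avoids these sequences.}
Let $E_N$ be the set of $\vs\in H$ with $\|\vs\,\|\le B$ for which \eqref{eq-small} holds for some $x\in[B^{-1},B]$. For such $\vs$ and $x$ we have $\|k_0\|\le B^2+1$. As $T$ is fixed, $k_N$ is determined by $k_0$ and the digits. So by Step 1 it takes only $O_B(e^{\theta N/2})$ values.

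Fix one such value $k$, and let $N$ be large. Since $\dim V_N=2$, there is $v\in V_N$ with $\|v\|_2=1$ and $\Ab_Nv\perp k$. Consider the linear functional
$$
\phi(\vs)=\langle\Ab_N\vs,w\rangle\ \ \text{on }H,\qquad\text{where }w=\Ab_Nv/\|\Ab_Nv\|_2 .
$$
By \eqref{eq-plane}, $\phi(v)\ge e^{\theta N}$. On the other hand, if $k_N=k$ for some $x\ge B^{-1}$, then
$$
|\phi(\vs)|=x^{-1}|\langle k+\eps_N,w\rangle|=x^{-1}|\langle\eps_N,w\rangle|\le B\sqrt m/2 .
$$
Thus $\vs$ lies in a slab of width at most $B\sqrt m\,e^{-\theta N}$, which does not depend on $x$. Summing over $k$, we find that $E_N$ has outer measure $O_B(e^{-\theta N/2})$ in $H$.

Apply the Borel--Cantelli lemma for each integer $B$. We conclude that for almost every $\vs\in H$ and every $B\ge\|\vs\,\|$, the inequality \eqref{eq-small} fails for all large $N$, simultaneously for all $x\in[B^{-1},B]$.

\smallskip
\emph{Step 3: many digits are non-zero.}
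By (F2) there is $K\ge1$ with
$$
\int_{\{\|A\|>K\}}\log(1+\|A\|)\,d\mu<\delta/2 .
$$
By \eqref{eq-digit} and Birkhoff's theorem, for large $N$ the indices with $\|A_n\|>K$ contribute at most $\delta N/2$ to the sum in \eqref{eq-small}, whatever $x$ and $\vs$ are. Every other index contributes at most $\log(1+K)$. So when \eqref{eq-small} fails, at least $\delta N/(2\log(1+K))$ indices $n<N$ have $\|A_n\|\le K$ and $j_n\ne0$. For these indices, \eqref{eq-digit} gives $\|\eps_n\|\ge1/(2K)$. This proves \eqref{eq-EK} with
$$
\rho=\min\Bigl\{\frac1{2K},\ \frac{\delta}{2\log(1+K)}\Bigr\},
$$
which depends only on the Rauzy class. Proposition~\ref{prop-EK}, and with it Theorem~\ref{th-special}, is proved.
\end{proof}

\section{Derivation of Theorem~\ref{th-main} from Theorem~\ref{th-special}}

A stratum has finitely many connected components, so it suffices to treat one of them. Rescaling a surface affects only the values of $B$, $C$ and $r_0$. By (F4), we may therefore assume that $M$ is glued from the rectangles of $\Xx$, where $(T,\vs)$ satisfies the conclusion of Theorem~\ref{th-special}. The gluing map $\Xx\to M$ is an area-preserving isomorphism of the two flows, and it does not increase distances along floors. Hence a Lipschitz function on $M$ lifts to a function on $\Xx$ with the same spectral measure and no larger norm $\|\cdot\|_L$. Theorem~\ref{th-main} follows. \qed

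\begin{remark}
The regularity of $f$ was used only once, to bound its oscillation on a floor by $2^{-q}$. If $f$ is $\alpha$-H\"older, this bound becomes $2^{-\alpha q}$, and the theorem holds with the H\"older norm and the exponent $\alpha\gamma$. In particular, it covers functions that are Lipschitz for a smooth metric on $M$, since these are $\frac1{2g-1}$-H\"older for the flat metric.
\end{remark}

\end{document}
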